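# $p$-adic Asai $L$-functions for quadratic Hilbert eigenforms at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{GL}_2$ over a real quadratic field, of weight $k_1>k_2\ge1$. We construct its cyclotomic $p$-adic Asai $L$-function, with the conjectured order of growth, for every prime $p$ and every refinement of the Asai parameter at $p$. The prime may be split, inert or ramified, and the level and slope are arbitrary. The proof rests on the integrality of theta functions along a sequence of modular curves in one Hilbert modular surface.

## 1. Introduction

Conjectures of Panchishkin [Pa] and Perrin-Riou [PR] predict that the critical $L$-values of a motive are interpolated by a $p$-adic distribution, whose growth is governed by the gap between the Newton and Hodge polygons. For the Asai motive of a Hilbert modular form over a real quadratic field $F$, Grossi, Loeffler and Zerbes [GLZ1, Theorem C] proved this when $p$ splits in $F$, the level is prime to $p$, the weights have equal parity, and the form is ordinary at the prime belonging to the larger weight. We remove all four hypotheses.

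### 1.1. One-variable $p$-adic $L$-functions

Fix a prime $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$, which defines $v_p$ and $|\cdot|_p$ on $\mathbb C$. Let $\Pi$ be a cuspidal automorphic representation of $\mathrm{GL}_2(\mathbb A_F)$ with central character $\chi_\Pi$ of finite order, and of weight $k_1>k_2\ge1$. Put $k=k_1-k_2$.

We extend each finite-order character $\nu$ of $\mathbb Z_p^\times$ to $\mathbb A^\times=\mathbb Q^\times\mathbb R_{>0}\widehat{\mathbb Z}^\times$ by projection. Let $L_{\rm As}(\Pi,\nu,s)$ be the primitive Asai $L$-function twisted by $\nu$, without $\Gamma$-factors. Its critical points are
$$s_j=j+1-k/2,\qquad 0\le j<k.$$

**Definition.** A *refinement* is a two-dimensional subrepresentation $\mathcal D$ of the Weil–Deligne representation $\mathrm{As}(\Pi_p)$. We set
$$\lambda_{\mathcal D}=(\det\mathcal D)(p),\qquad h=k_1-1+v_p(\lambda_{\mathcal D}),$$
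$$\mathcal E_p(\mathcal D,\nu,s)=\gamma(\mathcal D\otimes\nu,s)^{-1}L(\mathrm{As}(\Pi_p)\otimes\nu,s)^{-1}.$$

Here $\gamma$ is taken for the standard additive character, and $\mathcal E_p$ is a polynomial in $p^{\pm s}$. At a good prime, the least value of $h$ is the Newton–Hodge gap. A distribution $\mu$ on $\mathbb Z_p^\times$ has *order at most $h$* if
$$\sup_{a\in\mathbb Z_p^\times,\ l\ge0}\Big|\int_{a+p^n\mathbb Z_p}\Big(\frac{x-a}{p^n}\Big)^l d\mu\Big|_p=O(p^{nh}).$$

**Theorem A.** *Let $p$ be any prime, $\mathcal D$ any refinement, and $\Omega\in\mathbb C^\times$. There is a distribution $\mathcal L_p(\Pi,\mathcal D)$ of order at most $h$, with values in a finite extension of $\mathbb Q_p$, such that for all $\nu$ and all $0\le j<k$,*
$$\int_{\mathbb Z_p^\times}\nu(x)x^j\,d\mathcal L_p(\Pi,\mathcal D)=\mathcal E_p(\mathcal D,\nu,s_j)\,\frac{j!\,(j+k_2-1)!}{(2\pi i)^{2j}}\,\frac{L_{\rm As}(\Pi,\nu,s_j)}{\Omega}.$$
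*It is unique if $h<k$, and it is a bounded measure if $h=0$.*

The choice of $\Omega$ only rescales the distribution, so one may use the period of [GLZ1]. In the setting and notation of that paper, take $\mathcal D$ with eigenvalues $\alpha_1^\circ\alpha_2^\circ$ and $\alpha_1^\circ\beta_2^\circ$. Then $h=0$, and we recover [GLZ1, Theorem C] after a twist by $x^{k/2-1}$.

### 1.2. Ordinary inert primes

Suppose $p$ is odd and inert, and $\Pi_p$ is unramified with Satake parameters $\alpha,\beta$. Suppose also that $\Pi$ is ordinary, meaning $v_p(\alpha)=1-(k_1+k_2)/2$. The refinements $\mathcal D_\pm$ with eigenvalues $\alpha,\pm\sqrt{\alpha\beta}$ have $h=k/2$, so Theorem A gives two canonical distributions. Let $\log^\pm$ be Pollack's half-logarithms for $k$ critical values (§6.4).

**Theorem B.** *There are bounded measures $\mathcal L^+$ and $\mathcal L^-$ with*
$$\mathcal L_p(\Pi,\mathcal D_\pm)=\log^+\!\cdot\,\mathcal L^+\pm\log^-\!\cdot\,\mathcal L^-.$$
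*If $k\ge3$, both distributions have order exactly $k/2$. If moreover $k$ is odd, then $L_{\rm As}(\Pi,\nu,\frac12)\ne0$ for all but finitely many $\nu$.*

### 1.3. Relation to other work

The construction of [GLZ1] uses higher Hida theory. It was extended to three variables in [GLZ2], and to finite-slope families (for the imprimitive $L$-function) by Kazi and Loeffler [KL]. All three papers assume that $p$ splits. The imaginary quadratic analogue, which uses Betti cohomology, is treated in [LW] and [Deo].

As in [GLZ1], we follow Harris [Ha] in viewing the Asai integral as a pairing in coherent cohomology. We pair along translates of the diagonal curve by $\sqrt D/p^n$, where $D$ is the discriminant of $F$. This device comes from [LLZ] and [LW]. The new step is to identify the Eisenstein series on these curves with Taylor coefficients of a theta function on the universal abelian surface. That function is a trace of the Kronecker theta function of Bannai and Kobayashi [BK], and its integrality gives all the required congruences. Theorem B then follows by Pollack's argument [Po].

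We do not treat variation in the weight. When $h\ge k$, we prove existence but do not single out a canonical distribution.

**Conventions.** The real embeddings of $F$ are $x\mapsto x_1,x_2$, and $\delta\in F$ has $\delta_2=-\delta_1=\sqrt D$. We write $\mathbf e(x)=e^{2\pi ix}$, and $\psi$ is the character of $\mathbb A/\mathbb Q$ with $\psi_\infty=\mathbf e$. We put
$$\mathbf a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad \mathbf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \bar{\mathbf n}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.$$
The symbol $\doteq$ means equality up to a non-zero constant. Constants implied by $\doteq$, $\ll$ and $\asymp$ never depend on $n,u,\nu,s$, or on the point under consideration.

## 2. Integrality on Hilbert modular surfaces

### 2.1. Preliminaries

Let $N$ be divisible by $4p$ and by an integer $\ge3$ prime to $p$. Let $Y=\Gamma_F(N)\backslash\mathfrak H^2$, where $\Gamma_F(N)\subset\mathrm{SL}_2(\mathcal O_F)$ is the principal congruence subgroup, and let $\jmath:Y\to X$ be the minimal compactification.

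The universal abelian surface $\mathcal A$ has fibre $\mathbb C^2/(\mathcal O_F\boldsymbol\tau+\mathcal O_F)$ at $\boldsymbol\tau=(\tau_1,\tau_2)$, with coordinates $\zeta_1,\zeta_2$. Its de Rham and Hodge bundles split as $\mathcal H=\mathcal H_1\oplus\mathcal H_2$ and $\omega=\omega_1\oplus\omega_2$. With $y_i=\operatorname{Im}\tau_i$, the forms $d\zeta_i$ and $(d\zeta_i-d\bar\zeta_i)/y_i$ are a holomorphic frame of $\mathcal H_i$.

We use the arithmetic minimal compactification [Ra, DP, Ch], normalised in $X$ to account for the level at $p$. Over the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_p$, it provides:

- a flat projective model $\mathfrak X$ of $X$;
- an open $\mathfrak Y\subset\mathfrak X$ with generic fibre $Y$, over which $\mathcal A$ extends to an abelian scheme with its $\mathcal O_F$-action and polarisations;
- a section $\widetilde{\rm Ha}$ of an ample line bundle on $\mathfrak X$, whose zero locus lies in $\mathfrak Y$, and which reduces modulo $p$ to a power $\mathrm{Ha}^{m_0}$ of the Hasse invariant.

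A point of $\mathfrak Y(\overline{\mathbb Z}_p)\subset Y(\mathbb C)$ is called *integral*. Let $\Sigma$ be the set of integral points with $|\widetilde{\rm Ha}|_p\le|p|_p$.

At an integral point, the fibre of a vector bundle on $\mathfrak Y$ has a lattice, and hence a norm. We give the summands $\mathcal H_i$, $\omega_i^{\pm1}$ and their tensor constructions the induced norms. The projectors $\frac12(1+\delta/\delta_i)$ onto these summands have bounded norm.

**Lemma 2.1.** *Let $\mathcal F_1,\mathcal F_2$ be coherent sheaves on $\mathfrak Y$ which are locally free on $Y$. Any holomorphic map $\mathcal F_1\to\mathcal F_2$ over $Y(\mathbb C)$ is algebraic. After enlarging $\mathcal O$, a non-zero multiple of it extends over $\mathfrak Y$.*

*Proof.* The surface $X$ is normal and $X\setminus Y$ is finite. So $\jmath_*\mathcal Hom(\mathcal F_1,\mathcal F_2)$ is coherent and reflexive, and its holomorphic sections extend over the cusps. Apply GAGA, and clear denominators on the noetherian scheme $\mathfrak Y$. ∎

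This applies to the Kodaira–Spencer map $\mathrm{KS}:\operatorname{Sym}^2\omega\to\Omega^1_Y$, given by $d\zeta_i^2\mapsto d\tau_i$ and $d\zeta_1d\zeta_2\mapsto0$.

### 2.2. Taylor coefficients of theta functions

For a Hermitian form $H$ on $\mathbb C^2$, put
$$(\mathsf T_\xi t)(\zeta)=\exp\big(-\pi H(\zeta,\xi)-\tfrac\pi2H(\xi,\xi)\big)\,t(\zeta+\xi).$$
All line bundles on abelian varieties are rigidified at $0$, so they extend uniquely over abelian schemes over $\overline{\mathbb Z}_p$. The bundle with Appell–Humbert datum $(H,\alpha)$ has as sections the functions $t$ with $\mathsf T_\xi t=\alpha(\xi)t$ for all lattice vectors $\xi$.

For a germ of a section $t$ at $0$, set $\tilde t=t\exp(-\frac\pi2H(\zeta,\zeta))$. This is a power series in $\zeta$ and $\bar\zeta$, so its part $\tilde t^{[r]}$ of degree $r$ lies in $\operatorname{Sym}^rH^1_{\rm dR}$. The operation $t\mapsto\tilde t$ is multiplicative.

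For $m\in F$, let $H_m(\zeta,\xi)=\sum m_i\zeta_i\bar\xi_i/y_i$. The element $\delta$ of the polarisation module gives a map $\mathcal A\to\mathcal A^\vee$. Pulling back the Poincaré bundle along its graph gives a line bundle $\mathcal M$ on $\mathcal A/\mathfrak Y$ with datum $(H_{2\delta},1)$.

**Lemma 2.2.** *Fix $r\ge0$ and $q\ge1$. Let $x$ be an integral point, and let $\mathcal N$ be a line bundle on $\mathcal A_x$ with $\mathcal N^q\cong\mathcal M^{q'}$ for some $q'\in\mathbb Z$. If $t$ is a section of $\mathcal N$ regular along the zero section over $\overline{\mathbb Z}_p$, then $\|\tilde t^{[r]}\|$ is bounded independently of $x,\mathcal N,q',t$.*

*Proof.* First let $\mathcal N$ be trivial or $\mathcal M$, and accordingly let $m=0$ or $2\delta$. The function $\phi=t\exp(-\frac\pi2\sum m_i\zeta_i^2/y_i)$ has the factor of automorphy of a Jacobi form, which is holomorphic in $\boldsymbol\tau$. So holomorphic families of germs $t$ correspond to functions $\phi$ holomorphic in $(\boldsymbol\tau,\zeta)$. Since
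$$\tilde t=\phi\cdot\exp\Big(\frac\pi2\sum m_i\zeta_i\frac{\zeta_i-\bar\zeta_i}{y_i}\Big),$$
the map $t\mapsto\tilde t^{[r]}$ from the bundle of $r$-jets to $\operatorname{Sym}^r\mathcal H$ is holomorphic. Lemma 2.1 bounds it.

In general, choose integral generators $e_{\mathcal N},e_{\mathcal M}$ along the zero section, with value $1$ at $0$. Write $t=ge_{\mathcal N}$ and $e_{\mathcal N}^q=g'e_{\mathcal M}^{q'}$, where $g,g'$ are integral functions and $g'(0)=1$. Then $\tilde t=\tilde g\,(\tilde g')^{1/q}\,\tilde e_{\mathcal M}^{\,q'/q}$. The binomial coefficients occurring in degrees $\le r$ have denominators dividing $q^rr!$. ∎

### 2.3. Periods along modular curves

Let $f$ be a cusp form on $\Gamma_F(N)$ which is antiholomorphic of weight $k_1$ in $\tau_1$ and holomorphic of weight $k_2$ in $\tau_2$. Put
$$\mathcal V=\operatorname{Sym}^{k_1-2}\mathcal H_1\otimes\omega_2^{-k_2},\qquad \eta=f\cdot(y_1\partial_{\zeta_1})^{k_1-2}\otimes d\zeta_2^{k_2}\otimes d\bar\tau_1.$$
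In a flat frame, $y_1\partial_{\zeta_1}$ is a linear polynomial in $\bar\tau_1$. The form $\eta$ is a $\bar\partial$-closed $(0,1)$-form on $Y$ with values in $\mathcal V^\vee$.

A *modular curve in $Y$* is a map $\iota:Y'=\Gamma'\backslash\mathfrak H\to Y$ induced by a $\mathrm{GL}_2^+(F)$-translate of the diagonal. At points of $Y'$ above integral points, we give $\Omega^1_{Y'}$ the quotient norm under $\iota^*\circ\mathrm{KS}$.

**Proposition 2.3.** *There is a constant $C$, depending only on $f$, such that for every modular curve $\iota:Y'\to Y$ and every holomorphic section $S$ of $\iota^*\mathcal V\otimes\Omega^1_{Y'}$ of moderate growth,*
$$\Big|\int_{Y'}S\wedge\iota^*\eta\,\Big|_p\le C\sup_{\iota(x)\in\Sigma}\|S(x)\|.$$

*Proof. Step 1: an algebraic formula.* Near a cusp, $f$ has an expansion $\sum_{\alpha\gg0}c_\alpha\mathbf e(\alpha_2\tau_2-\alpha_1\bar\tau_1)$. Integrating $\eta$ termwise in $\bar\tau_1$ from $-i\infty$ gives a $\bar\partial$-primitive, invariant under the stabiliser of the cusp. Cutting off these primitives, we can modify $\eta$ to a form with compact support.

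Let $\mathcal F=\mathcal I\cdot\jmath_*\mathcal V^\vee$, where $\mathcal I$ is the ideal of the cusps. By GAGA, the modified form defines a class in $H^1(X,\mathcal F)$. The complement of $\mathcal Z=\{\widetilde{\rm Ha}=0\}\subset X$ is affine, so this class lifts to
$$\eta_{\mathcal Z}\in H^1_{\mathcal Z}(X,\mathcal F)=H^1_{\mathcal Z}(Y,\mathcal V^\vee).$$

As $\mathcal Z$ is compact, $\eta_{\mathcal Z}$ gives a class in $H^1_c(Y(\mathbb C),\mathcal V^\vee)$, represented by a form $\eta'$. The kernel of $H^1_c(Y(\mathbb C),\mathcal V^\vee)\to H^1(X,\mathcal F)$ consists of coboundaries of germs of $\mathcal F$ at the cusps. By Koecher's principle these germs decay exponentially along modular curves, and so do the primitives above. Hence $\eta-\eta'=\bar\partial\beta$, where $\iota^*\beta$ decays exponentially.

Let $X'$ be the compactification of $Y'$. The section $S$ is algebraic because it has moderate growth. Stokes' theorem now gives
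$$\int_{Y'}S\wedge\iota^*\eta=\pm2\pi i\,\operatorname{tr}_{X'}(S\cdot\iota^*\eta_{\mathcal Z}),\tag{2.1}$$
where $S\cdot\iota^*\eta_{\mathcal Z}\in H^1_{\iota^{-1}\mathcal Z}(X',\Omega^1)$.

*Step 2: choices independent of the curve.* Let $\mathfrak X_1$ be the blow-up of $\mathfrak X$ in $(p,\widetilde{\rm Ha})$. Let $\mathfrak U\subset\mathfrak X_1$ be the open set above $\mathfrak Y$ where $p$ generates this ideal. Its generic fibre is $Y$, its $\overline{\mathbb Z}_p$-points lie in $\Sigma$, and it contains the closure $\mathfrak Z$ of $\mathcal Z$ in $\mathfrak X_1$.

The bundle $\mathcal V$ is a direct summand of the generic fibre of $\mathcal W=\operatorname{Sym}^{k_1-2}\mathcal H\otimes(\omega^\vee)^{\otimes k_2}$. Local cohomology commutes with flat base change. So, after enlarging $\mathcal O$, there is an $e$ such that $p^e\eta_{\mathcal Z}$ comes from $H^1_{\mathfrak Z}(\mathfrak U,\mathcal W^\vee)$. We may also assume that $p^e\mathrm{KS}$ extends to a map into $\Omega^1_{\mathfrak U/\mathcal O}$.

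*Step 3: the estimate.* By scaling $S$, we may assume that the supremum is at most $|p^e|_p$. Over a finite extension $\mathcal O'$, the closure of the graph of $\iota$ is dominated by a semistable model $\mathfrak X'$ of $X'$ [Li]. Thus $\iota$ extends to $\mathfrak X'\to\mathfrak X_1$. Put $\mathfrak U'=\iota^{-1}\mathfrak U$.

At every $\overline{\mathbb Z}_p$-point of the smooth locus of $\mathfrak U'$, the section $S$ is integral in $\iota^*\mathcal W\otimes\Omega^1_{\mathfrak U'/\mathcal O'}$. So it has no pole along any component of the special fibre. By normality, it extends to a section of $\iota^*\mathcal W\otimes\omega_{\mathfrak X'/\mathcal O'}$ on $\mathfrak U'$, where $\omega_{\mathfrak X'/\mathcal O'}$ is the dualising sheaf.

It follows that $p^eS\cdot\iota^*\eta_{\mathcal Z}$ comes from
$$H^1_{\iota^{-1}\mathfrak Z}(\mathfrak U',\omega_{\mathfrak X'/\mathcal O'})=H^1_{\iota^{-1}\mathfrak Z}(\mathfrak X',\omega_{\mathfrak X'/\mathcal O'}).$$
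Its trace therefore lies in $\mathcal O'$. ∎

## 3. Twisted modular curves

### 3.1. Level groups

Let $n\ge1$, let $u$ be a positive integer prime to $p$, and put
$$\epsilon=u\delta,\qquad g_{n,u}=\begin{pmatrix}p^n&\epsilon\\0&1\end{pmatrix},\qquad \iota(\tau)=g_{n,u}^{-1}(\tau,\tau)=\Big(\frac{\tau-\epsilon_1}{p^n},\frac{\tau-\epsilon_2}{p^n}\Big).$$
For $t=d+c\epsilon$ and $\bar t=d-c\epsilon$, we have
$$\begin{pmatrix}d&c\epsilon^2\\c&d\end{pmatrix}g_{n,u}=g_{n,u}\begin{pmatrix}\bar t&0\\p^nc&t\end{pmatrix}.\tag{3.1}$$

Let $\Gamma'\subset\Gamma(N)$ consist of the matrices congruent modulo $Np^n\mathbb Z_p$ to some $\left(\begin{smallmatrix}d&c\epsilon^2\\c&d\end{smallmatrix}\right)$ of determinant $1$ with $c,d-1\in N\mathbb Z_p$. By (3.1), $g_{n,u}^{-1}\Gamma'g_{n,u}\subset\Gamma_F(N)$. So $\iota$ defines a modular curve $Y'=\Gamma'\backslash\mathfrak H\to Y$.

The group $\Gamma'$ preserves $Q(c,d)=d^2-\epsilon^2c^2$ modulo $p^n$. Every $c\in N\mathbb Z_p$ occurs above, so $[\Gamma':\Gamma(Np^n)]\ge p^n$. Since $[\Gamma(N):\Gamma(Np^n)]=p^{3n}$, we find that
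$$[\Gamma(N):\Gamma']\ \text{ divides }\ p^{2n}.\tag{3.2}$$

### 3.2. Comparison of de Rham lattices

Put $\Lambda=\mathbb Z\tau+\mathbb Z$ and $E=\mathbb C/\Lambda$, with coordinate $\zeta$. For $0\le m\le n$, let
$$\Lambda_m=\mathcal O_F\frac{\tau-\epsilon}{p^m}+\mathcal O_F,\qquad A_m=\mathbb C^2/\Lambda_m.$$
We obtain isogenies $E\otimes\mathcal O_F=A_0\to A_1\to\dots\to A_n=\mathcal A_{\iota(\tau)}$, each of degree $p^2$. Pullback along $E\to A_n$ identifies each $\mathcal H_i$ with $H^1_{\rm dR}(E)$.

Suppose $\iota(\tau)$ is integral. Then $E$ and all the $A_m$ have good reduction. Choose $\varpi\in\mathbb C^\times$ so that $\varpi^{-1}d\zeta$ generates the integral differentials of $E$, and define $r_i$ by $\|d\zeta_i\|_{A_n}=r_i|\varpi|_p$. The maps $A_0\to A_n$ and $p^n:A_n\to A_0$ show that
$$\|\cdot\|_E\le\|\cdot\|_{\mathcal H_i}\le p^n\|\cdot\|_E,\qquad\text{so}\qquad 1\le r_i\le p^n.\tag{3.3}$$

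The next lemma is needed only when $k_2=1$.

**Lemma 3.1.** *If $\iota(\tau)\in\Sigma$, then $\max(r_1,r_2)\gg p^n$.*

*Proof.* We work over $\mathcal O_{\mathbb C_p}$ and use two results of Fargues.

1. The cokernel of the Hodge–Tate map $T_p(A^\vee)\otimes\mathcal O_{\mathbb C_p}\to\omega_A$ is killed by $p^2$ ([Fa2]; see [PS] for $p=2$).
2. If a map $G\to G'$ of finite flat group schemes is generically an isomorphism, then $\deg G\le\deg G'$ [Fa1].

Let $m$ be minimal with $p^m\omega_{A_0}\subset\omega_{A_n}$. Then $p^m\asymp\max(r_1,r_2)$, so we must bound $n-m$. We may assume $m<n$.

Since $\Lambda_m=\Lambda_n\cap p^{-m}\Lambda_0$, we have $T_p(A_m^\vee)=T_p(A_n^\vee)+p^mT_p(A_0^\vee)$. By (1), $p^2\omega_{A_m}\subset\omega_{A_n}$.

Let $e_l$ be the degree of $\ker(A_{l-1}\to A_l)$, that is, the valuation of the determinant of $\omega_{A_l}\to\omega_{A_{l-1}}$. We have shown that $e_{m+1}+\dots+e_n\le4$. Multiplication by $p$ maps $\Lambda_{l+1}/\Lambda_l$ isomorphically to $\Lambda_l/\Lambda_{l-1}$, so $e_{l+1}\le e_l$ by (2). Hence $e_n\le4/(n-m)$.

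Suppose $e_n<1/2$. Modulo $p^{1-e_n}$, the isogeny $p:A_n\to A_{n-1}$ has zero differential, so it factors through Frobenius. Both maps have degree $p^2$, so they agree up to isomorphism, and $A_{n-1}\to A_n$ is the Verschiebung. Therefore $\mathrm{Ha}(A_n)$ has valuation $e_n$, and the definition of $\Sigma$ forces $e_n\ge1/m_0$. In every case, $n-m\le4\max(2,m_0)$. ∎

## 4. Congruences for Eisenstein periods

### 4.1. The main estimate

Identify $(c,d)\in\mathbb Q^2$ with $c\tau+d$, and put $y=\operatorname{Im}\tau$. For $\Phi\in\mathcal S(\mathbb A_f^2)$, let
$$E_\Phi(\tau,s)=\sum_{0\ne x\in\mathbb Q^2}\Phi(x)\frac{y^{s-k/2}}{x^k|x|^{2s-k}}.$$
As $k\ge1$, this is entire in $s$. At $s=s_j$ it is a nearly holomorphic modular form of weight $k$, of degree at most $k-1$ in $1/y$ [Ka].

Call $\Phi_0\in\mathcal S(\mathbb A_f^2)$ *admissible* if, as a function on $\mathbb Q^2$:

- it is supported on a coset $x_0+\mathbb Z^2$, whose order is greater than $1$ and prime to $p$;
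- $\Phi_0(x+\lambda)=\kappa(\lambda)\Phi_0(x)$ for a character $\kappa$ of $\mathbb Z^2$, whose order is finite and not a power of $p$.

Fix $f$, an admissible $\Phi_0\neq0$ and an integer $b\ge1$. Take $N$ divisible by the product of the two orders. Then $\Phi(x)=\psi_p(bQ(x)/p^n)\Phi_0(x)$ is invariant under $\Gamma'$. For $0\le j,l<k$, put
$$E_j=j!\Big(\frac{-p^n}{2\pi b}\Big)^jE_\Phi(\tau,s_j),\qquad G_l=\sum_{j=0}^l\binom lj(-\epsilon_2)^{l-j}E_j.$$
For a form $G$ of weight $k$, put
$$I(G)=\frac1{[\mathrm{SL}_2(\mathbb Z):\Gamma']}\int_{Y'}f(\iota\tau)\,G(\tau)\,y^{k_1-2}\,dx\,dy.$$

**Theorem 4.1.** *We have $|I(G_l)|_p\ll p^{-nl}$, uniformly in $n$ and $u$. All the numbers $I(E_j)$ lie in a single finite extension of $\mathbb Q_p$.*

### 4.2. The Kronecker theta function

Let $\theta$ be Jacobi's odd theta function, and put
$$\Theta(z,w)=e^{\pi zw/y}\,\frac{\theta'(0)\theta(z+w)}{\theta(z)\theta(w)},\qquad\langle z,w\rangle=e^{\pi(z\bar w-w\bar z)/y}.$$
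The function $\Theta$ is a meromorphic section of the Poincaré bundle $\mathcal P$ on $E^2$, whose Hermitian form is $H((z,w),(P,R))=(z\bar R+w\bar P)/y$. Define
$$U_Pt=e^{-\pi w\bar P/y}\,t(z+P,w),\qquad V_Rt=e^{-\pi z\bar R/y}\,t(z,w+R).$$
These operators are additive in $P$ and $R$, and they fix $\Theta$ when $P,R\in\Lambda$. They satisfy
$$V_RU_P=\langle P,R\rangle U_PV_R,\qquad\mathsf T_{(P,R)}=\langle P,R/2\rangle U_PV_R.\tag{4.1}$$

For $z_0,w_0\notin\Lambda$, [BK, Theorem 1] states that
$$\partial_z^j\partial_w^a(U_{z_0}V_{w_0}\Theta)(0)=(-1)^{a+j}j!\Big(\frac\pi y\Big)^a\sum_{\gamma\in\Lambda}\langle\gamma,w_0\rangle\frac{(\bar z_0+\bar\gamma)^a}{(z_0+\gamma)^{j+1}},\tag{4.2}$$
where the sum is defined by analytic continuation.

Choose $z_0\in N^{-1}\Lambda\cap\mathbb Z_{(p)}\Lambda$ with $p^nz_0\equiv x_0\bmod\Lambda$. Choose $w_0\in N^{-1}\Lambda$ with $\langle\gamma,w_0\rangle=\kappa(p^n\gamma)$ for all $\gamma\in\Lambda$. Neither point has $p$-power order in $E$. Put $\vartheta=U_{z_0}V_{w_0}\Theta$.

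**Lemma 4.2.** *If $E$ has good reduction, the divisor of $\varpi\vartheta$ on the integral model of $E^2$ has no vertical component.*

*Proof.* In integral formal parameters $T_1,T_2$, the leading term of $\varpi\Theta$ at the origin is $(T_1+T_2)/T_1T_2$. This is also the leading term of a local equation for its horizontal divisor. So $\varpi\Theta$ has no vertical component.

The $N$-torsion points of $E^2$ act on $[N]^*\mathcal P\cong\mathcal P^{N^2}$ over the integral model. Up to a root of unity, $(z_0,w_0)$ carries $(\varpi\Theta)^{N^2}$ to $(\varpi\vartheta)^{N^2}$. ∎

### 4.3. Pushforward to the abelian surface

Introduce coordinates on $\mathbb C^2$ by
$$\zeta_i=v+\epsilon_iz,\qquad w=-2bp^nv.$$
Substitution shows that the form $H$ of §4.2 becomes $H_{-b/\epsilon}$ at the point $\iota(\tau)$.

Let $\Lambda'=\mathbb Z[\epsilon]\,\iota(\tau)+\mathbb Z[\epsilon]$ and $B=\mathbb C^2/\Lambda'$. Then $2u\Lambda_n\subset\Lambda'\subset\Lambda_n$. The form $\operatorname{Im}H$ is even on $\Lambda'$, since $\operatorname{Tr}(\epsilon^{-1}\mathbb Z[\epsilon])=2\mathbb Z$.

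The inclusion $\Lambda+\epsilon\Lambda\subset\Lambda'$ gives an isogeny $\varphi:E^2\to B$, whose source has coordinates $(v,z)$. Put $J(c\tau+d)=d\tau+c\epsilon^2$. The kernel of $\varphi$ is represented by
$$\xi_\lambda=(\epsilon\lambda-J\lambda)/p^n,\qquad\lambda\in\Lambda/p^n\Lambda.$$
The $(z,w)$-coordinates of $\xi_\lambda$ are $(\lambda/p^n,\,2bJ\lambda)$.

For $\xi\in\Lambda'$ with $(z,w)$-coordinates $(P,R)$, set $\alpha(\xi)=\kappa(p^nP)^{-1}\langle z_0,R\rangle$. This is a character of $\Lambda'$ with $\alpha^N=1$. So $(H,\alpha)$ defines a line bundle $\mathcal N$ on $B$.

By (4.1), $\mathsf T_\xi\vartheta=\alpha(\xi)\vartheta$ for $\xi\in\Lambda+\epsilon\Lambda$. Thus $\vartheta$ is a meromorphic section of $\varphi^*\mathcal N$. Since $\langle\lambda/p^n,bJ\lambda\rangle=\mathbf e(-bQ(\lambda)/p^n)=\psi_p(bQ(\lambda)/p^n)$, its trace to $B$ is
$$\Psi=\sum_\lambda\alpha(\xi_\lambda)^{-1}\mathsf T_{\xi_\lambda}\vartheta=\sum_{\lambda\in\Lambda/p^n\Lambda}\kappa(\lambda)\,\psi_p\Big(\frac{bQ(\lambda)}{p^n}\Big)\,U_{z_0+\lambda/p^n}V_{w_0}\Theta.$$

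The coefficient in the last sum is $\Phi(p^nz_0+\lambda)/\Phi_0(p^nz_0)$. The denominator has constant $p$-adic absolute value, and we suppress it. Formula (4.2) gives
$$\partial_z^j\partial_v^{k-1-j}\Psi(0)=(2\pi b)^{k-1}p^nE_j.$$
Now $\partial_v=\partial_{\zeta_1}+\partial_{\zeta_2}$ and $\partial_z-\epsilon_2\partial_v=2\epsilon_1\partial_{\zeta_1}$. Therefore
$$(2\pi b)^{k-1}p^nG_l=(2\epsilon_1\partial_{\zeta_1})^l(\partial_{\zeta_1}+\partial_{\zeta_2})^{k-1-l}\Psi(0).\tag{4.3}$$

**Lemma 4.3.** *If $\iota(\tau)$ is integral, then $\|\widetilde\Psi^{[k-1]}\|_{A_n}\ll(|\varpi|_p\,r_1r_2)^{-1}$.*

*Proof.* By Lemma 4.2, the poles of $\varpi\vartheta$ on the integral model lie along $z=-z_0$ and $w=-w_0$. The reductions of $z_0$ and $w_0$ do not have $p$-power order. So $\varpi\vartheta$ is regular in a neighbourhood of the finite flat group scheme $\ker\varphi$.

Let $\Delta$ be the determinant of $\varphi^*$ on integral invariant differentials. The trace map $\varphi_*\Omega^2_{E^2}\to\Omega^2_B$ is defined integrally, and it sends $g\,\varphi^*\beta$ to $\operatorname{Tr}(g)\beta$. Hence traces of regular functions are divisible by $\Delta$. It follows that $\varpi\Delta^{-1}\Psi$ is integral along the zero section of $B$.

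The isogenies $E^2\to A_0$ and $B\to A_n$ have kernels killed by $2u$. So
$$|\Delta|_p\asymp\frac{\|d\zeta_1\wedge d\zeta_2\|_{A_0}}{\|d\zeta_1\wedge d\zeta_2\|_{A_n}}\asymp(r_1r_2)^{-1}.$$

Finally, pull back along $2u:A_n\to B$. This multiplies the part of degree $k-1$ by $(2u)^{k-1}$. The $DN$-th power of the pullback of $\mathcal N$ is $\mathcal M^{-2ubN}$, so Lemma 2.2 applies with $q=DN$. ∎

### 4.4. Proof of Theorem 4.1

*The bound.* There is a unique holomorphic section $\mathcal G_l$ of $\operatorname{Sym}^{k-1}H^1_{\rm dR}(E)$ over $\mathfrak H$ whose value on $\partial_\zeta$ is $G_l$. We regard it as a section of $\operatorname{Sym}^{k-1}\mathcal H_1$.

The operators $U_P$ and $V_R$, for $P,R$ with fixed coordinates in the basis $\tau,1$, preserve the class of functions $e^{\pi zw/y}\phi(\tau,z,w)$ with $\phi$ meromorphic. So $\Psi$ lies in this class. As in Lemma 2.2, $\widetilde\Psi^{[k-1]}$ is then holomorphic in $\tau$.

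Take its component in $\operatorname{Sym}^a\mathcal H_1\otimes\operatorname{Sym}^{k-1-a}\mathcal H_2$, and map it to $\operatorname{Sym}^{k-1}\mathcal H_1$ using $\mathcal H_2\cong H^1_{\rm dR}(E)\cong\mathcal H_1$. The result is a holomorphic section whose value on $\partial_\zeta$ is the coefficient of $\zeta_1^a\zeta_2^{k-1-a}$ in $\Psi$.

By (4.3) and uniqueness, $p^n\mathcal G_l$ is a combination of these sections with $a\ge l$, with bounded coefficients. By (3.3), the map $\mathcal H_2\to\mathcal H_1$ has norm at most $p^n$. Lemma 4.3 therefore gives
$$\|\mathcal G_l\|\ll p^{n(k-l)}(|\varpi|_p\,r_1r_2)^{-1}.$$

Now put $S=\mathcal G_l\,d\zeta_1^{k_2-1}\otimes d\zeta_2^{-k_2}\otimes d\tau$. This is a section of $\iota^*\mathcal V\otimes\Omega^1_{Y'}$ of moderate growth. For both values of $i$ we have $d\tau=\iota^*\mathrm{KS}(p^nd\zeta_i^2)$, so $\|d\tau\|\le p^{-n}|\varpi|_p^2\min(r_1,r_2)^2$. The powers of $|\varpi|_p$ cancel, leaving
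$$\|S\|\ll p^{n(k-1-l)}\cdot r_1^{k_2-2}r_2^{-k_2-1}\min(r_1,r_2)^2.$$

On $\Sigma$, the factor after the dot is $\ll p^{n(k_2-2)}$. For $k_2\ge2$ this follows from (3.3). For $k_2=1$ the factor is at most $1/\max(r_1,r_2)$, and we use Lemma 3.1. Thus $\|S\|\ll p^{n(k_1-3-l)}$ on $\Sigma$.

We have $S\wedge\iota^*\eta=p^{-n(k_1-1)}f(\iota\tau)G_l\,y^{k_1-2}\,d\tau\wedge d\bar\tau$. Proposition 2.3 and (3.2) give
$$|I(G_l)|_p\ll p^{2n}\cdot p^{-n(k_1-1)}\cdot p^{n(k_1-3-l)}=p^{-nl}.$$

*The field of values.* Let $K/\mathbb Q_p$ be a finite extension over which $Y$ and $\eta_{\mathcal Z}$ are defined, containing $\mu_{2N}$, $\sqrt D$, $\pi$ and the values of $\Phi_0$. Form $S$ from $E_j$ in place of $G_l$, and pull it back to $Y(Np^n)$. This curve classifies pairs $(E,\beta)$, where $\beta$ is a basis of $E[Np^n]$ with prescribed Weil pairing.

Through $\beta$, we view $\Phi$ as a function on $E[Np^n]$. The section of $\operatorname{Sym}^{k-1}H^1_{\rm dR}\otimes\omega_E$ defined by $\pi^{k-1-j}E_\Phi(\tau,s_j)$ depends only on $E$ and this function, compatibly with automorphisms of $\mathbb C$ [Ka].

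Any $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}_p/K)$ acts on $\mu_{Np^n}$ by $\rho^2$ for some $\rho\equiv1\bmod N$. So $(E,\beta)\mapsto(E^\sigma,\rho^{-1}\beta^\sigma)$ is a $\sigma$-linear automorphism of $Y(Np^n)$. It commutes with $\iota$, since scaling $\beta$ by $\rho$ changes neither $A_n$ nor its level $N$ structure. It preserves $S$, since $\sigma(\Phi(x))=\Phi(\rho x)$. Hence $\sigma$ fixes the trace in (2.1), and $I(E_j)\in K$. ∎

## 5. Interpolation of period integrals

### 5.1. The global zeta integral

We take Whittaker models with respect to $\psi_F(a+b\delta)=\psi(b)$, and write $\nu_s=\nu|\cdot|^s$. The local Asai integrals are
$$Z_\ell(W,\Phi;\nu,s)=\int_{\mathbf n(\mathbb Q_\ell)\backslash\mathrm{GL}_2(\mathbb Q_\ell)}W(g)\,\Phi((0,1)g)\,\nu_s(\det g)\,dg.$$
By results of Flicker and Matringe (see [GLZ1, §5.4]), they generate the same fractional ideal of $\mathbb C[\ell^{\pm s}]$ as the local Asai factor $L_\ell$. For almost all $\ell$, spherical data give exactly $L_\ell$.

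To $W\in\mathcal W(\Pi_f)$ we attach the cusp form
$$f_W(\tau_1,\tau_2)=\sum_{\alpha\gg0}W(\mathbf a(\alpha))\,\alpha_1^{k_1/2}\alpha_2^{k_2/2}\,\mathbf e\Big(\frac{\alpha_2\tau_2-\alpha_1\bar\tau_1}{2\sqrt D}\Big).$$
For a small enough congruence subgroup $\Gamma$, put
$$P(W,\Phi,s)=\frac1{[\mathrm{SL}_2(\mathbb Z):\Gamma]}\int_{\Gamma\backslash\mathfrak H}f_W(\tau,\tau)E_\Phi(\tau,s)\,y^{k_1-2}\,dx\,dy.$$

The constant term of $f_W(\tau,\tau)$ is $\sum_{\alpha\in\mathbb Q_{>0}}W(\mathbf a(\alpha))\alpha^{(k_1+k_2)/2}e^{-2\pi\alpha y/\sqrt D}$. Unfolding the Eisenstein series and using the Iwasawa decomposition gives
$$\int_{\widehat{\mathbb Z}^\times}\nu(u)P(\mathbf a(u)W,\mathbf a(u)\Phi,s)\,du\doteq\Gamma(s')\Big(\frac{\sqrt D}{2\pi}\Big)^{s'}\prod_{\ell}Z_\ell(W_\ell,\Phi_\ell;\nu,s),\tag{5.1}$$
where $s'=s-1+(k_1+k_2)/2$. In particular, the product on the right is entire, and hence so is $L_{\rm As}(\Pi,\nu,s)$. At $s=s_j$ we have $s'=j+k_2$.

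### 5.2. Test data away from $p$

Call $\Phi_\ell$ *elementary* if it is an additive character times the characteristic function of a coset $x+\mathbb Z_\ell^2$. Call it *non-degenerate* if, in addition, $x\notin\mathbb Z_\ell^2$ and the character is non-trivial on $\mathbb Z_\ell^2$.

**Lemma 5.1.** *For each $\ell\ne p$, the ratios $Z_\ell/L_\ell$ with $\Phi_\ell$ elementary generate the unit ideal. For at least one $\ell\ne p$, the non-degenerate $\Phi_\ell$ suffice.*

*Proof.* The $\mathrm{GL}_2(\mathbb Q_\ell)$-translates of elementary functions span $\mathcal S=\mathcal S(\mathbb Q_\ell^2)$. Translating both $W$ and $\Phi$ multiplies $Z_\ell$ by a unit. This proves the first claim.

The translates of non-degenerate functions span $\mathcal S_0=\{\Phi:\Phi(0)=\int\Phi=0\}$. Indeed, a linear form killing them is a multiple of Haar measure on each lattice coset not containing $0$. Any two independent vectors lie in such a coset. So the form is a combination of Haar measure and evaluation at $0$.

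There is a split prime $\ell\ne p$ at which the two components of $\Pi_\ell$ have non-isomorphic adjoint lifts. Otherwise strong multiplicity one would identify $\operatorname{Ad}\Pi$ with its Galois conjugate, contradicting $k_1\ne k_2$.

Suppose that at this $\ell$ all the ratios with $\Phi\in\mathcal S_0$ vanish at some $s$. Then $Z_\ell/L_\ell$ induces a non-zero equivariant form on $\Pi_\ell\otimes\mathcal S/\mathcal S_0$. Since $\mathcal S/\mathcal S_0$ is a sum of two characters, the two components of $\Pi_\ell$ are dual up to twist. This contradicts the choice of $\ell$. ∎

### 5.3. Growth of the moments

Let $LP$ be the space of locally polynomial functions of degree $<k$ on $\mathbb Z_p^\times$. It has the basis $\nu(x)x^j$. For a linear form $\mu$ on $LP$, put
$$\|\mu\|_n=\sup_{a\in\mathbb Z_p^\times,\ l<k}p^{nl}\,\big|\mu\big(\mathbf 1_{a+p^n\mathbb Z_p}(x-a)^l\big)\big|_p.$$
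This is non-decreasing in $n$ and invariant under translation by $\mathbb Z_p^\times$. It can be computed using one $a$ from each class modulo $p^n$.

Identify $\mathbb Q_p^2$ with $F_p=F\otimes\mathbb Q_p$ by $(c,d)\mapsto d+c\delta$, and put $g_n=g_{n,1}$. Given $W\in\mathcal W(\Pi_p)$, $\phi\in\mathcal S(F_p)$ and an integer $b\ge1$, define
$$\mathsf Z_n(W,\phi,b)=\nu_s(b/p^n)\,Z_p\big(g_nW,\ \psi_p(b\operatorname{Nm}(\cdot)/p^n)\,\phi;\ \nu,s\big),$$
where $b/p^n$ is viewed in $\mathbb Q_p^\times$. Let $L^{(p)}$ be $L_{\rm As}$ without its factor at $p$. Define a linear form on $LP$ by
$$\Xi_n(\nu x^j)=\frac{j!\,(j+k_2-1)!}{(2\pi i)^{2j}}\Big[\mathsf Z_n(W,\phi,b)\,L^{(p)}(\Pi,\nu,s)\Big]_{s=s_j}.$$

**Proposition 5.2.** *For fixed $(W,\phi,b)$, we have $\|\Xi_n\|_n\ll p^{nk_1}$. The values $\Xi_n(\mathbf 1_{a+p^n\mathbb Z_p}x^j)$ lie in a single finite extension of $\mathbb Q_p$.*

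*Proof.* Replacing $(n,W,\phi)$ by $(n+2m,\mathbf a(p^{-2m})W,\phi(p^{-m}\cdot))$ changes $\Xi_n$ only by a constant. So we may assume that $\phi$ is supported in $\mathbb Z_p^2$. By linearity, we may then assume it is an additive character there.

By Lemma 5.1, $L^{(p)}$ is a finite linear combination of terms $\nu(q)q^s\prod_{\ell\ne p}Z_\ell$. Here $q>0$ is a rational number prime to $p$, every $\Phi_\ell$ is elementary, and one is non-degenerate. Up to a constant, the factor $\nu(q)q^{s_j}$ translates the linear form by $q$. So it suffices to treat a single product $\prod_{\ell\ne p}Z_\ell$.

Apply (5.1). The integral over the prime-to-$p$ units is a fixed finite average of data of the same kind, so we only need the integral over $u\in\mathbb Z_p^\times$. The data at $p$ are fixed by $\mathbf a(1+p^{n+m}\mathbb Z_p)$ for some $m$ independent of $n$. We represent each class of $u$ by a positive integer.

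We have $\mathbf a(u)g_n=g_{n,u}\mathbf a(u)$, and $g_{n,u}$ is invertible over $\mathcal O_F[1/p]$. So the translated Whittaker function is $g_{n,u}W'$, where $W'$ lies in a fixed finite set. Its cusp form restricts to
$$f_{g_{n,u}W'}(\tau,\tau)=p^{-n(k_1+k_2)/2}f_{W'}(\iota\tau).$$
The translated Schwartz function is $\psi_p(bQ/p^n)\Phi_0$, where $\Phi_0$ lies in a fixed finite set of admissible functions. Write $I_u$ for the resulting period of §4.1.

Let $b_0$ be the prime-to-$p$ part of $b$, so that $\nu_s(b/p^n)=\nu(b_0)(p^nb_0/b)^s$. Then (5.1) becomes
$$\Xi_n(\nu x^j)\doteq p^{n(1-k_1)}\Big(\frac{b_0}{\sqrt D}\Big)^j\int_{\mathbb Z_p^\times}\nu(b_0u)\,I_u(E_j)\,du.$$
Take $a=b_0u$. Since $\epsilon_2=u\sqrt D$, we obtain
$$\Xi_n\big(\mathbf 1_{a+p^{n+m}\mathbb Z_p}(x-a)^l\big)\doteq p^{-nk_1}\Big(\frac{b_0}{\sqrt D}\Big)^lI_u(G_l).$$
Both claims now follow from Theorem 4.1. ∎

## 6. Evaluating local zeta-integrals

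In this section $\psi=\psi_p$, and $\nu$ has conductor $p^{c(\nu)}$. We compute for $\operatorname{Re}s\gg0$.

**Proposition 6.1.** *Let $\mathcal D$ be a refinement. There is a fixed finite linear combination $\mathsf Z_n$ of integrals $\mathsf Z_n(W,\phi,b)$ such that, for all large $n$,*
$$\mathsf Z_n=(\lambda_{\mathcal D}/p)^n\,\gamma(\mathcal D\otimes\nu,s)^{-1}\cdot\begin{cases}\mathbf 1_{c(\nu)=n}&\text{if }v_p(\lambda_{\mathcal D})\ge0,\\ \mathbf 1_{c(\nu)\le n}&\text{if }v_p(\lambda_{\mathcal D})<0.\end{cases}$$

The proof occupies §§6.1–6.3. We first record two formulae. For a fixed character $\chi$ and large $n$, Tate's local functional equation gives
$$\int_{p^{-n}\mathbb Z_p}\psi(x)\,\chi\nu_s(x)\,d^\times x\doteq\nu(-1)\,\gamma(\chi\nu,s)^{-1}\,\mathbf 1_{c(\nu)\le n}.\tag{6.1}$$
The integral over $p^{-n}\mathbb Z_p^\times$ is given by the same formula with $\mathbf 1_{c(\nu)=n}$.

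Next, suppose that $c/t$ is bounded for $t=d+c\delta\neq0$ in the support of $\phi$. This holds if $F_p$ is a field, or if $\phi$ is supported on units. Write $g=\mathbf a(y)\left(\begin{smallmatrix}d&cD\\c&d\end{smallmatrix}\right)$, so that $dg\doteq|y|^{-1}d^\times y\,d^\times t$. For large $n$, the matrix $\bar{\mathbf n}(p^nc/t)$ fixes $W$. Then (3.1) gives
$$\mathsf Z_n(W,\phi,b)\doteq\iint\chi_\Pi(t)\phi(t)\,W\big(\mathbf a(p^ny\bar t/t)\big)\,(\psi\nu_s)(y)\,(\psi\nu_s)\Big(\frac{b\operatorname{Nm}t}{p^n}\Big)\frac{d^\times y}{|y|}\,d^\times t.\tag{6.2}$$

### 6.1. The case $v_p(\lambda_{\mathcal D})\ge0$

Let $\chi=\det\mathcal D$, and let $U$ be the unit group of $\mathcal O_F\otimes\mathbb Z_p$. Choose $W$ with $W(\mathbf a(y))=\mathbf 1_U(y)$, and let $\phi=\chi_\Pi^{-1}(\chi\circ\operatorname{Nm})\mathbf 1_U$. Summing (6.2) over representatives $b$ of $\mathbb Z_p^\times/\operatorname{Nm}U$ gives
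$$\sum_b\chi(b)\,\mathsf Z_n(W,\phi,b)\doteq(\lambda_{\mathcal D}/p)^n\int_{p^{-n}\mathbb Z_p^\times}\psi\nu_s\,d^\times y\int_{p^{-n}\mathbb Z_p^\times}\psi\chi\nu_s\,d^\times x.$$
For highly ramified $\nu$, stability of local constants [De, §4] gives $\gamma(\mathcal D\otimes\nu,s)=\gamma(\nu,s)\gamma(\chi\nu,s)$. Now apply (6.1).

### 6.2. The case $v_p(\lambda_{\mathcal D})<0$, with $p$ inert or ramified

The Frobenius slopes of $\mathrm{As}(\Pi_p)$ sum to zero. They would all be equal if $\Pi_p$ were supercuspidal, which is therefore excluded. So the parameter of $\Pi_p$ has semisimplification $\chi_1\oplus\chi_2$, ordered so that $v_p(\chi_1(p))\le v_p(\chi_2(p))$. As a representation of the Weil group,
$$\mathrm{As}(\Pi_p)=\chi_1|_{\mathbb Q_p^\times}\oplus\chi_2|_{\mathbb Q_p^\times}\oplus\operatorname{Ind}\big(t\mapsto\chi_1(\bar t)\chi_2(t)\big).$$

The first two summands have opposite slopes, and the last has slope $0$. Hence $\mathcal D$ has constituents $\chi_1|_{\mathbb Q_p^\times}$ and $\chi$, where $\chi(\operatorname{Nm}t)=\chi_1(\bar t)\chi_2(t)$. Its $\gamma$-factor depends only on these constituents.

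Whether $\Pi_p$ is principal series or special, its Kirillov model contains
$$W(\mathbf a(y))=\chi_1(y)\,|y|_{F_p}^{1/2}\,\mathbf 1_{\mathcal O_{F_p}}(y).$$
Let $\phi_b$ be the characteristic function of $\{t:b\operatorname{Nm}t\in\mathbb Z_p\}$. Summing (6.2) over representatives $b$ of $\mathbb Q_p^\times/\operatorname{Nm}F_p^\times$ gives
$$\sum_b\chi(b)\,\mathsf Z_n(W,\phi_b,b)\doteq(\lambda_{\mathcal D}/p)^n\int_{p^{-n}\mathbb Z_p}\psi\chi_1\nu_s\,d^\times y\int_{p^{-n}\mathbb Z_p}\psi\chi\nu_s\,d^\times x.$$
Again (6.1) gives the claim.

### 6.3. The case $v_p(\lambda_{\mathcal D})<0$, with $p$ split

Write $\Pi_p=\Pi'\otimes\Pi''$. The slopes of $\mathrm{As}(\Pi_p)$ are $\pm a'\pm a''$, where $2a'$ and $2a''$ are the slope differences of the two factors. A pair of slopes with negative sum has sum $-2a'$ or $-2a''$. After possibly swapping the factors, $\mathcal D$ therefore has the same semisimplification as the parameter of $\chi\otimes\Pi''$. Here $\chi$ is the constituent of smaller slope in the parameter of $\Pi'$.

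Let $\chi''$ be the central character of $\Pi''$, so that $\lambda_{\mathcal D}=\chi^2\chi''(p)$. Write $2\delta=(e,-e)\in\mathbb Q_p\times\mathbb Q_p$. Take $b=1$ and $W=W'\otimes W''$, with
$$W'(\mathbf a(y))=\chi(y)|y|^{1/2}\mathbf 1_{p^{-2}\mathbb Z_p}(y),\qquad W''(\mathbf a(y))=\mathbf 1_{\mathbb Z_p^\times}(y),$$
$$\phi(t',t'')=\big(\chi_\Pi|_{\mathbb Q_p^\times}\big)^{-1}(t')\,(\chi\chi'')^2(t')\,\mathbf 1_{\mathbb Z_p^\times}(t')\,\mathbf 1_{\mathbb Z_p}(t'').$$

Use the coordinates $g=z\,\mathbf a(y)\,\bar{\mathbf n}((1-\xi)/e)\,\mathbf n(-e/2)$, with $dg\doteq|y|^{-1}d^\times z\,d^\times y\,d\xi$. Then $(0,1)g$ corresponds to $(z,z\xi)\in F_p$, so $z\in\mathbb Z_p^\times$ and $\xi\in\mathbb Z_p$. With $\mathsf w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the two components of $gg_n$ are
$$z\,\mathbf a(p^ny)\,\bar{\mathbf n}\Big(\frac{p^n(1-\xi)}e\Big)\qquad\text{and}\qquad-\frac{zp^n}e\,\mathbf a\Big(\frac{e^2y}{p^n}\Big)\,\mathsf w\,\mathbf n\Big(\frac{e\xi}{p^n}\Big)\,\bar{\mathbf n}\Big(-\frac{p^n}e\Big).$$

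For large $n$, the final factors fix $W'$ and $W''$. The additive character of $W''$ is $\psi(-x/e)$. So integrating $\mathbf n(e\xi/p^n)W''$ against $\psi(z^2\xi/p^n)$ gives the vector $W_z$ with Kirillov function $\mathbf 1_{z^2+p^n\mathbb Z_p}$. Substituting $y\mapsto p^ny/e^2$, we find
$$\mathsf Z_n\doteq\lambda_{\mathcal D}^n\,\nu_s(e)^{-2}\int_{\mathbb Z_p^\times}(\chi\chi''\nu)^2(z)\int_{e^2p^{-2n-2}\mathbb Z_p}W_z(\mathbf a(y)\mathsf w)\,\chi\nu_s(y)|y|^{-1/2}\,d^\times y\,d^\times z.$$

By the local functional equation [JL, Theorem 2.18], the inner integral taken over all of $\mathbb Q_p^\times$ is
$$\doteq p^{-n}\,\nu_s(e)^2\,(\chi\chi''\nu)^{-2}(z)\,\gamma(\Pi''\otimes\chi\nu,s)^{-1}\,\mathbf 1_{c(\nu)\le n}.$$
If $n$ is large and $c(\nu)\le n$, the conductor exponent of $\Pi''\otimes\chi\nu$ is at most $2n$. So this Laurent series in $p^{-s}$ has no terms of degree below $2v_p(e)-2n-2$, and restricting the range of $y$ changes nothing. This completes the proof of Proposition 6.1. ∎

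### 6.4. Proofs of the main theorems

*Proof of Theorem A.* We may take $\Omega=1$. Let $\mu$ be the linear form on $LP$ defined by the interpolation formula, and note that $\mathcal E_pL_{\rm As}=\gamma(\mathcal D\otimes\nu,s)^{-1}L^{(p)}$. Let $\Xi_n$ be attached to the combination in Proposition 6.1. We claim that
$$\|\mu\|_n\ll p^{nh}.\tag{6.3}$$

If $v_p(\lambda_{\mathcal D})<0$, then $\mu$ agrees with $(p/\lambda_{\mathcal D})^n\Xi_n$ on all $\nu x^j$ with $c(\nu)\le n$. Proposition 5.2 gives $\|\mu\|_n\ll|p/\lambda_{\mathcal D}|_p^n\,p^{nk_1}=p^{nh}$.

If $v_p(\lambda_{\mathcal D})\ge0$, then $h\ge k_1-1\ge k$. Write $\mu=\sum_{r\ge1}\mu_r$, where $\mu_r$ is supported on the $\nu x^j$ with $\max(1,c(\nu))=r$. The same argument gives $\|\mu_r\|_r\ll p^{rh}$. For $n<r$ we have $\|\mu_r\|_n=0$. For $n\ge r$ we have
$$\mu_r(\mathbf 1_{a+p^n\mathbb Z_p}x^j)=p^{r-n}\mu_r(\mathbf 1_{a+p^r\mathbb Z_p}x^j).$$
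Hence $\|\mu_r\|_n\le p^{(n-r)k}\|\mu_r\|_r\ll p^{nh}$, which proves (6.3).

In both cases, Proposition 5.2 shows that the moments of $\mu$ lie in a finite extension of $\mathbb Q_p$. If $h<k$, the theorem of Amice–Vélu and Vishik says that a form satisfying (6.3) extends uniquely to a distribution of order at most $h$ [Co, §II.3].

If $h\ge k$, use the wavelet basis of the space of $C^h$ functions [Co, §I.5]. Its members of degree $<k$ span the locally polynomial functions of degree $<k$, and (6.3) says that $\mu$ is bounded on them. Setting $\mu=0$ on the other members gives the required extension. ∎

*Proof of Theorem B.* On each component of weight space, identify distributions with power series in $T=[1+p]-1$. Order at most $h$ means that the Gauss norm at radius $p^{-1/p^n}$ is $O(p^{nh})$. With $\mathsf C_m$ the $p^m$-th cyclotomic polynomial, put
$$\log^\pm=\prod_{j=0}^{k-1}\ \prod_{\substack{m\ge1\\(-1)^m=\pm1}}\frac{\mathsf C_m\big((1+p)^{-j}(1+T)\big)}p.$$
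Both series have Gauss norm $\asymp p^{nk/2}$ [Po]. Their zeros are simple. They lie at the $\nu x^j$ with $c(\nu)\ge2$, where $c(\nu)$ is odd for $\log^+$ and even for $\log^-$.

For ramified $\nu$, we have $\mathcal E_p(\mathcal D_-,\nu,s)=(-1)^{c(\nu)}\mathcal E_p(\mathcal D_+,\nu,s)\ne0$. So the sum of the two distributions is divisible by $\log^+$, and their difference by $\log^-$. Gauss norms are multiplicative, so the quotients are bounded. This gives $\mathcal L^\pm$.

If $k\ge3$, the Euler product converges absolutely at $s_{k-1}=k/2$, so $L_{\rm As}(\Pi,\nu,k/2)\ne0$ for every $\nu$. Hence $\mathcal L^\pm$ is non-zero on every component. By Weierstrass preparation, $|\mathcal L^\pm(\nu x^j)|_p\asymp1$ for large $c(\nu)$.

At such a point, one half-logarithm vanishes and the other has size $\asymp p^{c(\nu)k/2}$. So the values of both distributions there have this size. This gives the exact order, and taking $j=(k-1)/2$ gives the non-vanishing of the central values. ∎
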